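\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Periodic Zakharov-Shabat systems: a short proof]{A short proof of the quantization conditions for semiclassical Zakharov-Shabat systems on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bohr-Sommerfeld conditions of Fujii\'e and Wittsten for the non-selfadjoint Zakharov-Shabat operator on the circle are deduced from one elementary estimate, applied on the real axis or on three explicit arcs above each well. The error in the quantization rule is $O(h^2)$ for any number of wells. An example shows that the remainder bounds in the original statements require an exponential weight when the actions are not real.
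\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a real valued analytic function on $\R/2\pi\Z$. This note concerns the eigenvalues $\lambda$ of the Zakharov-Shabat operator
\[
P(h)=\begin{pmatrix}-hD_x& iV(x)\\ iV(x)& hD_x\end{pmatrix},\qquad D_x=-i\,d/dx,
\]
for small $h>0$. We always write $\lambda=i\mu$. In terms of $v={}^t(u_1+u_2,u_1-u_2)$, the equation $P(h)u=\lambda u$ reads
\begin{equation}\label{system}
hv'=Av,\qquad A=\begin{pmatrix}0&\mu+V\\ \mu-V&0\end{pmatrix}.
\end{equation}
Its \emph{turning points} are the zeros of $\mu^2-V^2$. Put $V_0=\max|V|$ and $V_1=\min|V|$, and let $B_\ve(\lambda_0)=\{\lambda:|\lambda-\lambda_0|<\ve\}$.

Fujii\'e and Wittsten \cite{FW} found two quantization conditions, and we prove both. The first applies when no turning point is real. It involves the action
\[
I(\lambda)=\int_0^{2\pi}(V(x)^2+\lambda^2)^{1/2}\,dx.
\]

\begin{theorem}\label{thm:A}
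Assume that $\lambda_0\in\R\setminus\{0\}$, or that $V_1>0$ and $\lambda_0\in i(-V_1,V_1)$. For some $\ve,C>0$ and all small $h$, the eigenvalues of $P(h)$ in $B_\ve(\lambda_0)$ are exactly the solutions of
\begin{equation}\label{condA}
2\cos(I/h)+r_1(\lambda,h)=2,
\end{equation}
where $r_1$ is analytic in $\lambda\in B_\ve(\lambda_0)$ and $|r_1|\le Ch\,e^{|\im I|/h}$. Each of them satisfies
\begin{equation}\label{ruleA}
I(\lambda)=2\pi kh+O(h^2)\quad\text{for some }k\in\Z.
\end{equation}
\end{theorem}

Now let $\mu_0\in(V_1,V_0)$ be a value for which the real turning points are simple. For real $\mu$ near $\mu_0$, label them $x_1<\dots<x_{2l}<x_{2l+1}=x_1+2\pi$, so that $|V|<\mu$ on the \emph{barriers} $(x_{2j-1},x_{2j})$ and $|V|>\mu$ on the \emph{wells} $(x_{2j},x_{2j+1})$. The actions
\[
S_j(\mu)=\int_{x_{2j-1}}^{x_{2j}}(\mu^2-V^2)^{1/2}\,dx,\qquad
I_j(\mu)=\int_{x_{2j}}^{x_{2j+1}}(V^2-\mu^2)^{1/2}\,dx
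\]
are positive, and they continue analytically to complex $\mu$ near $\mu_0$. Put $S=\sum_{j=1}^lS_j$.

\begin{theorem}\label{thm:B}
Let $\lambda_0=i\mu_0$ with $\mu_0$ as above. For some $\ve,C>0$ and all small $h$, the eigenvalues of $P(h)$ in $B_\ve(\lambda_0)$ are exactly the solutions of
\begin{equation}\label{condB}
e^{S/h}\bigg(2^l\prod_{j=1}^l\cos(I_j/h)+r_2(\lambda,h)\bigg)=2,
\end{equation}
where $r_2$ is analytic in $\lambda\in B_\ve(\lambda_0)$ and $|r_2|\le Ch\prod_je^{|\im I_j|/h}$. Each of them satisfies
\begin{equation}\label{ruleB}
I_j(\mu)=(k+\tfrac12)\pi h+O(h^2)\quad\text{for some }1\le j\le l,\ k\in\Z.
\end{equation}
\end{theorem}

These statements differ from \cite[Theorems 1.1 and 1.2]{FW} in two respects. First, the error in \eqref{ruleB} is $O(h^2)$ instead of $O(h^{1+1/l})$. Second, in \cite{FW} the remainders are said to be uniformly $O(h)$, with no weight. Taken literally on the whole disc, this is false: Proposition \ref{prop:weight} gives a potential for which no choice of $r_1$ or $r_2$ has that property. The weighted bounds are what the argument of \cite{FW} yields, since the $O(h)$ errors in \cite[Proposition 3.2 and Theorem 4.3]{FW} are multiplied by $e^{\pm iI/h}$ and $e^{\pm iI_j/h}$. They give a uniform $O(h)$ bound in the region $\im I=O(h)$, respectively $\im\mu=O(h)$. This region contains all eigenvalues in the disc, by \eqref{ruleA}, \eqref{ruleB} and $I_j'(\mu_0)<0$.

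The proof in \cite{FW} rests on the exact WKB series of Fujii\'e, Lasser and N\'ed\'elec \cite{FLN}. It describes the Stokes lines, continues solutions across the sheets of a Riemann surface, computes four types of transition matrices, and examines their admissible products. With the same method, Hirota and Wittsten \cite{HW} treated one or two wells on the line, obtaining the error $O(h^2)$ and also the tunneling corrections. Another approach compares the system with an equation solved by special functions; see Hatzizisis and Kamvissis \cite{HK} for purely imaginary eigenvalues on the line, and Dong, Miller and Young \cite{DMY} for selfadjoint systems. That approach does not require analyticity.

The proof below uses no WKB series, Stokes lines or special functions, and it quotes nothing beyond basic facts on linear differential equations and holomorphic functions. Two observations make it short. The first is that the complex paths one needs can be written down as polynomial arcs and checked by a first order Taylor expansion (Lemma \ref{lem:arcs}). The second is that the circle is best cut in the barriers, whereas \cite{FW} cuts it in the wells. To leading order, every transition matrix is then a multiple of one and the same projection (Proposition \ref{prop:well}), so the trace of their product can be read off.

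Several ingredients are borrowed. Passing around turning points in the complex plane is Zwaan's idea \cite{Z}. Lemma \ref{lem:wkb} is a form of the classical estimate along progressive paths \cite{F,O}, for which we include a proof. The frame $Q$ and the use of base points above and below each well are adapted from \cite{FW}, and the conjugation $*$ is used in \cite{HW}. The inequality behind Lemma \ref{lem:arcs} is a one-dimensional version of the virial conditions of resonance theory \cite{BCD}.

Section \ref{sec:prelim} contains the basic estimate. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:A} and \ref{sec:B}. Section \ref{sec:weight}, on which these proofs do not depend, shows that the weights cannot be removed.

\section{Preliminaries}\label{sec:prelim}

Fix a strip $D$ around $\R$ in which $V$ is holomorphic. All solutions of \eqref{system} are holomorphic in $D$. For $a,b\in D$, let $T(b,a)$ be the matrix that sends $v(a)$ to $v(b)$ for every solution $v$. It is an entire function of $\mu$.

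\subsection{Wronskians and periodicity}
Because $\tr A=0$, the Wronskian $\det(v\ \tilde v)$ of two solutions is constant, and $\det T(b,a)=1$. Now $\lambda$ is an eigenvalue of $P(h)$ precisely when $1$ is an eigenvalue of $T(a+2\pi,a)$, that is, when
\begin{equation}\label{Delta}
\Delta(\mu):=\tr T(a+2\pi,a)=2.
\end{equation}

\subsection{The WKB estimate}
Away from the turning points, choose a branch of $H=\big((\mu+V)/(\mu-V)\big)^{1/4}$ and put
\[
p=(\mu-V)H^2,\qquad e_\pm=\begin{pmatrix}H\\ \pm H^{-1}\end{pmatrix},\qquad Q=(e_+\ e_-),\qquad \theta=\frac{H'}{H}=\frac{\mu V'}{2p^2}.
\]
With $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\diag(1,-1)$ we have
\[
p^2=\mu^2-V^2,\qquad \det Q=-2,\qquad AQ=pQ\sigma_3,\qquad Q'=\theta Q\sigma_1 .
\]
A change of branch acts by
\begin{equation}\label{branch}
H\mapsto\kappa H,\qquad p\mapsto-p,\qquad e_\pm\mapsto\kappa e_\mp\qquad(\kappa^2=-1).
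\end{equation}

\begin{lemma}\label{lem:wkb}
Let $\gamma:[0,1]\to D$ be a $C^1$ path from $a$ to $b$ that avoids the turning points, and let $H$ be continuous along $\gamma$. Assume that $\re(p\dot\gamma)\ge0$, and put $z=\int_\gamma p\,dx$. Then
\[
Q(b)^{-1}T(b,a)Q(a)=e^{z\sigma_3/h}+O\big(h|e^{z/h}|\big).
\]
In particular, $T(b,a)e_+(a)=e^{z/h}(e_+(b)+O(h))$. The estimates are uniform in $\mu$ as long as $\mu$ and $\max_\gamma|1/p|$ stay bounded.
\end{lemma}

\begin{proof}
Put $J=\sigma_3\sigma_1$ and $g=\theta/(2p)$. Since $[\sigma_3,J]=2\sigma_1$ and $\sigma_1J=-\sigma_3$, the substitution $v=Q(1+hgJ)w$ turns \eqref{system} into
\begin{equation}\label{reduced}
hw'=(p\sigma_3+h^2R)w,\qquad R=(1+hgJ)^{-1}(\theta g\sigma_3-g'J)=O(1).
\end{equation}
Let $\varphi(t)=\int_0^tp\dot\gamma\,d\tau$, and write the fundamental matrix of \eqref{reduced} along $\gamma$ as $e^{\varphi(t)/h}X(t)$, with $X(0)=1$. Variation of constants gives
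\[
X(t)=U(t,0)+h\int_0^tU(t,\tau)R(\gamma(\tau))X(\tau)\dot\gamma(\tau)\,d\tau,
\]
where $U(t,\tau)=\diag(1,e^{-2(\varphi(t)-\varphi(\tau))/h})$ has norm $1$ for $\tau\le t$. Thus $\max\|X\|\le1+Ch\max\|X\|$. Hence $X$ is bounded for small $h$, and $X(1)=U(1,0)+O(h)$. The factors $1+hgJ$ at the two endpoints change this only by $O(h)$.
\end{proof}

\section{Eigenvalues when no turning point is real}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The hypothesis means that $V^2+\lambda_0^2>0$ on $\R$. Take $\ve$ so small that $\re(V^2+\lambda^2)$ has a positive lower bound on $\R\times B_\ve(\lambda_0)$. The imaginary part of $(V^2+\lambda^2)^{1/2}$ has the sign of $\im(\lambda^2)$, which does not depend on $x$. For each $\lambda$, one of the two choices $p=\pm i(V^2+\lambda^2)^{1/2}$ therefore has $\re p\ge0$ on all of $\R$. A corresponding branch $H$ is periodic, because it can be taken as a continuous function of the value $V(x)$, which ranges over an interval.

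Lemma \ref{lem:wkb} on $[0,2\pi]$ now gives
\[
M:=Q(0)^{-1}T(2\pi,0)Q(0)=e^{\pm iI\sigma_3/h}+O(h\omega),\qquad\omega=e^{|\im I|/h}.
\]
So the analytic function $r_1=\Delta-2\cos(I/h)$ is $O(h\omega)$, and \eqref{Delta} becomes \eqref{condA}.

At an eigenvalue we have $2=|\Delta|\ge\omega-1-Ch\omega$, so $\omega\le4$ for small $h$. Moreover $Mw=w$ for a unit vector $w$, whence $(e^{\pm iI\sigma_3/h}-1)w=O(h)$. Looking at the larger component of $w$, we find $e^{iI/h}=1+O(h)$. This is \eqref{ruleA}.
\end{proof}

\section{Eigenvalues when there are real turning points}\label{sec:B}

Choose $a_j\in(x_{2j-1}(\mu_0),x_{2j}(\mu_0))$ for $1\le j\le l$, and put $a_{l+1}=a_1+2\pi$. Let $Q_j$ be the matrix $Q(a_j)$ formed with the branch of $H$ that is positive for real $\mu$ near $\mu_0$. Then $Q_{l+1}=Q_1$, so
\begin{equation}\label{product}
\Delta=\tr(T_l\cdots T_1),\qquad T_j=Q_{j+1}^{-1}T(a_{j+1},a_j)Q_j .
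\end{equation}
To compute $T_j$, abbreviate $a=a_j$, $\alpha=x_{2j}$, $\beta=x_{2j+1}$ and $b=a_{j+1}$, and fix a point $m$ in the well. Thus $a<\alpha<m<\beta<b$ for real $\mu$ near $\mu_0$.

\subsection{Three arcs}
We join $a$, $m$ and $b$ to the point $y=m+i\eta$ by the arcs
\[
\gamma_m(t)=m+i\eta t,\qquad \gamma_c(t)=c+(m-c)t+i\eta t^N\quad(c=a,b),\qquad 0\le t\le1 .
\]

\begin{lemma}\label{lem:arcs}
There is an integer $N\ge2$ such that, for all small $\eta>0$, each of the three arcs satisfies
\begin{equation}\label{slit}
\big(V(\gamma(t))^2-\mu_0^2\big)\,\dot\gamma(t)^2\notin[0,\infty),\qquad0\le t\le1.
\end{equation}
\end{lemma}

\begin{proof}
For $\gamma_m$ the expression is $-\eta^2(V(m)^2-\mu_0^2+O(\eta))$, which has negative real part.

For $c=a,b$, put $q(t)=V(c+(m-c)t)^2-\mu_0^2$. This function has a single zero $t_0$ in $[0,1]$, with $0<t_0<1$ and $q'(t_0)>0$. For large $N$,
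\[
tq'(t)+2Nq(t)>0\quad\text{on }[t_0,1],
\]
because $q'>0$ near $t_0$ and $q$ has a positive lower bound on the rest of the interval. Fix such an $N$. By continuity, the inequality holds on $[t_1,1]$ for some $t_1\in(0,t_0)$. With $\delta=\eta/(m-c)$, the expression in \eqref{slit} is $(m-c)^2$ times
\[
q(t+i\delta t^N)(1+i\delta Nt^{N-1})^2=q(t)+i\delta t^{N-1}\big(tq'(t)+2Nq(t)\big)+O(\delta^2).
\]
For small $\delta\ne0$, this has negative real part on $[0,t_1]$ and nonzero imaginary part on $[t_1,1]$.
\end{proof}

Fix such an $\eta$, small enough that the rectangle $[a,b]+i[-\eta,\eta]$ lies in $D$ and contains no turning points for $\mu_0$ other than $\alpha$ and $\beta$. The arcs meet only at $y$, so they form a tree $\Gamma$. By \eqref{slit}, $\Gamma$ contains no turning point when $\mu$ is near $\mu_0$.

\subsection{The transition across a well}
For a function $F$ of $\mu$, write $F^*(\mu)=\overline{F(\bar\mu)}$. Then $Q_j^*=Q_j$. Since $V$ is real, $*$ maps solutions of \eqref{system} on $\R$ to solutions. Put
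\[
E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \omega_j=e^{|\im I_j|/h},\qquad
L_j=\bigg(\int_a^\alpha+\int_\beta^b\bigg)(\mu^2-V^2)^{1/2}\,dx,
\]
where $L_j$ is continued analytically from real $\mu$. Note that $\sum_jL_j=S$.

\begin{proposition}\label{prop:well}
Uniformly for $\mu$ in a complex neighborhood of $\mu_0$,
\[
T_j=e^{L_j/h}\big(2\cos(I_j/h)E+O(h\omega_j)\big).
\]
\end{proposition}

\begin{proof}
On $\Gamma$, take the branch $H$ for which $Q(b)=Q_{j+1}$, and put $z(x)=\int_m^xp$, integrating along $\Gamma$. Both $H$ and $z$ are analytic in $\mu$ near $\mu_0$.

Suppose first that $\mu$ is real, and let $s=\pm1$ be the sign of $V$ on the well. On $[a,b]$, the factor $\mu+sV$ is positive, while $\mu-sV$ has simple zeros at $\alpha$ and $\beta$. Each time we pass above one of these zeros from right to left, $\arg(\mu-sV)$ increases by $\pi$. So $p$ gains the phase $i$, and $H$ gains the phase $e^{-is\pi/4}$. The boundary values of $p$ from above are therefore $|p|$ on $(\beta,b]$, $i|p|$ on $(\alpha,\beta)$, and $-|p|$ on $[a,\alpha)$. By Cauchy's theorem,
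\[
z(b)=\int_\beta^b|p|+i\int_m^\beta|p|,\qquad z(a)=\int_a^\alpha|p|-i\int_\alpha^m|p| .
\]
With $\kappa=e^{-is\pi/2}$ we also have $H(a)=\kappa|H(a)|$ and $\overline{H(m)}=\kappa^{-1}H(m)$. In view of \eqref{branch}, it follows that
\begin{equation}\label{phases}
z(b)+z(a)^*=L_j+iI_j,\qquad e_+(a)=\kappa Q_j\begin{pmatrix}0\\1\end{pmatrix},\qquad e_+(m)^*=\kappa^{-1}e_-(m).
\end{equation}
These identities extend to complex $\mu$ by analyticity.

Now orient the three arcs away from $y$, and take $\mu=\mu_0$. They arrive at $b$, $m$, $a$ in the directions $1$, $-i$, $-1$, so $p\dot\gamma>0$ at each of these endpoints. By \eqref{slit}, $(p\dot\gamma)^2$ avoids $(-\infty,0]$, so $\re(p\dot\gamma)$ never vanishes. Hence $\re(p\dot\gamma)>0$ on all three arcs. By compactness this remains true, with the same arcs, for complex $\mu$ near $\mu_0$.

Let $f$ be the solution of \eqref{system} with $f(y)=e^{z(y)/h}e_+(y)$. Lemma \ref{lem:wkb} gives
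\[
f(c)=e^{z(c)/h}\big(e_+(c)+O(h)\big),\qquad c=a,m,b.
\]
Consider the matrix solution $F=(f\ f^*)$ on $\R$. Using \eqref{phases}, $z(m)=0$ and $\bar\kappa=\kappa^{-1}=-\kappa$, we obtain
\begin{align*}
\det F&=\det F(m)=2\kappa+O(h),\\
Q_{j+1}^{-1}F(b)&=\left[\begin{pmatrix}1&1\\0&0\end{pmatrix}+O(h)\right]\diag\big(e^{z(b)/h},e^{z(b)^*/h}\big),\\
Q_j^{-1}F(a)&=\kappa\left[\begin{pmatrix}0&0\\1&-1\end{pmatrix}+O(h)\right]\diag\big(e^{z(a)/h},e^{z(a)^*/h}\big).
\end{align*}
By the first line, the last matrix has determinant $-\kappa+O(h)$. We invert it by Cramer's rule and use $T(b,a)=F(b)F(a)^{-1}$. The factor $\kappa$ cancels, and we are left with
\[
T_j=\left[\begin{pmatrix}1&1\\0&0\end{pmatrix}+O(h)\right]
\begin{pmatrix}e^{(L_j+iI_j)/h}&0\\0&e^{(L_j-iI_j)/h}\end{pmatrix}
\left[\begin{pmatrix}1&0\\1&0\end{pmatrix}+O(h)\right].
\]
Multiplying out proves the proposition.
\end{proof}

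\subsection{The trace}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\ve$ so small that, on $B_\ve(\lambda_0)$, Proposition \ref{prop:well} holds for every $j$ and $\re S\ge S(\mu_0)/2$. Insert the proposition in \eqref{product}. Since $\tr E^l=1$ and $|\cos(I_j/h)|\le\omega_j$, the analytic function
\[
r_2=e^{-S/h}\Delta-2^l\prod_j\cos(I_j/h)
\]
is $O(h\prod_j\omega_j)$. Thus \eqref{Delta} becomes \eqref{condB}.

Let $K$ be a large constant, and suppose that $|2\cos(I_j/h)|\ge Kh\omega_j$ for every $j$. Then $T_j=2e^{L_j/h}\cos(I_j/h)(E+O(1/K))$. If $K$ is fixed large enough, the product of the matrices $E+O(1/K)$ has trace of modulus at least $1/2$, so
\[
|\Delta|\ge\tfrac12(Kh)^le^{\re S/h}>2
\]
for small $h$. At an eigenvalue we must therefore have $|2\cos(I_j/h)|<Kh\omega_j$ for some $j$. This says that $|1+e^{\pm2iI_j/h}|<Kh$ for one choice of sign, and \eqref{ruleB} follows.
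\end{proof}

\section{Necessity of the weights}\label{sec:weight}

It remains to justify our formulation of the remainder bounds. The obstruction to an unweighted bound is that the next WKB correction shifts neighboring eigenvalues in the same direction, which a nearly constant remainder cannot do.

\begin{proposition}\label{prop:weight}
Let $V(x)=2+\cos x$. Suppose that either
\begin{itemize}
\item[(i)] $\lambda_0\in\R\setminus\{0\}$, or
\item[(ii)] $\lambda_0=i\mu_0$, with $\mu_0<3$ sufficiently close to $3$.
\end{itemize}
Then there is no $\ve>0$ for which the eigenvalues in $B_\ve(\lambda_0)$ are characterized by \eqref{condA}, respectively \eqref{condB}, with a remainder that is analytic and uniformly $O(h)$ in all of $B_\ve(\lambda_0)$.
\end{proposition}

\begin{proof}
In case (ii) we have $l=1$, and we write $I=I_1$, regarded as a function of $\lambda$.

We first carry the quantization rules one order further. In \eqref{reduced}, substitute $w=(1+h^2g'\sigma_1/(2p))\tilde w$. Since $[\sigma_3,\sigma_1]=2J$, this gives
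\[
h\tilde w'=\big((p+h^2p_2)\sigma_3+O(h^3)\big)\tilde w,\qquad p_2=\theta g=\frac{\mu^2V'^2}{8p^5}.
\]
The proof of Lemma \ref{lem:wkb} applies to this system, now with $\|U\|\le1+O(h)$. So the lemma holds with $h^2$ in place of $h$ in the error terms, provided $p$ is replaced by $p+h^2p_2$ in the definition of $z$, and $Q$ is replaced by $Q(1+hgJ)$. The new frame has determinant $-2+O(h^2)$, and it is periodic whenever $Q$ is. Its columns $e_\pm\mp hge_\mp$ still obey \eqref{branch}, because $g$ changes sign with $p$. They are also rational in $H,\mu,V,V'$ with real coefficients, so they behave as before under $*$. These are the only properties of the frame used in Sections \ref{sec:A} and \ref{sec:B}. The arguments there, with $Kh^2$ in place of $Kh$, show that every eigenvalue near $\lambda_0$ satisfies
\begin{equation}\label{second}
I/h+hG\in\Lambda+O(h^2),
\end{equation}
where
\begin{align*}
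\Lambda&=2\pi\Z,& G&=\frac{\lambda^2}{8}\int_0^{2\pi}\frac{V'^2\,dx}{(V^2+\lambda^2)^{5/2}}&&\text{in case (i)},\\
\Lambda&=\tfrac\pi2+\pi\Z,& G&=\frac1{2i}\oint p_2\,dx&&\text{in case (ii)}.
\end{align*}
The last contour consists of $\gamma_a$, $\gamma_b$ and their mirror images, and runs clockwise around the well. This term is the analogue of Dunham's correction \cite{D}.

Clearly $G(\lambda_0)\ne0$ in case (i). In case (ii), translate the well by $-2\pi$, so that it shrinks to $0$ as $\mu_0\to3$, and deform the contour to a fixed small circle around $0$. The integral is then continuous up to $\mu_0=3$. At that value, the variable $\tau=\sin(x/2)$ gives
\[
\frac{V'^2\,dx}{p^5}=\frac{(1-\tau^2)^{1/2}\,d\tau}{4\tau^3(3-\tau^2)^{5/2}},
\]
whose residue at $0$ is $\frac14\,3^{-5/2}(\frac56-\frac12)\ne0$. So $G(\lambda_0)\neq0$ in case (ii) as well.

Suppose now that a remainder $r$ with the stated properties exists. Let $n$ be an integer nearest to $I(\lambda_0)/(2\pi h)$. Since $I'(\lambda_0)\ne0$, we may use $\zeta=I/h-2\pi n$ as a coordinate near $\lambda_0$. For $|\zeta|\le3$ we have $\lambda-\lambda_0=O(h)$, so $r=r(\lambda_0,h)+O(h^2)$ by Cauchy's inequality. There the eigenvalue condition takes the form
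\[
\Phi(\zeta):=2\cos\zeta-d+\rho(\zeta)=0.
\]
Here $\rho=O(h^2)$ is analytic, and the constant $d$ is $2+O(h)$ in case (i) and $O(h)$ in case (ii).

By Rouch\'e's theorem, $\Phi$ has two zeros in $|\zeta|<2$, counted with multiplicity. As $h\to0$, both tend to $0$ in case (i), and they tend to $\pi/2$ and $-\pi/2$ in case (ii). Their sum is $(2\pi i)^{-1}\oint_{|\zeta|=2}\zeta\,\Phi'/\Phi\,d\zeta$. This integral vanishes if $\rho$ is replaced by $0$, because $\Phi$ is then even. Hence the sum is $O(h^2)$. But both zeros correspond to eigenvalues, so by \eqref{second} their sum is $-2hG(\lambda_0)+O(h^2)$. This is a contradiction.
\end{proof}

\end{document}
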